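\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\ft{\mathfrak{t}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[A short proof that $\lct(f,J_f^2)$ detects rational singularities]
{A short proof that $\lct(f,J_f^2)$ detects rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ define a hypersurface $H$ in a smooth complex variety, and let $J_f$ be its Jacobian ideal. Cluckers and Musta\c{t}\u{a} proved that $\lct(f,J_f^2)>1$ when $H$ has rational singularities, and that $\lct(f,J_f^2)=\lct(f)$ otherwise. We deduce both assertions from one application of Taylor's formula: any log resolution of the ideal $(f)+J_f^2$ also resolves the function $f(x+t\nabla f(x))$ near $t=0$, where $t$ is a matrix of new variables. The same computation recovers their results on multiplier ideals and on the minimal exponent.
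\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex algebraic variety and let $H$ be the hypersurface defined by a nonzero, noninvertible $f\in\cO_X(X)$. The log canonical threshold $\lct(f)$ equals $1$ as soon as the pair $(X,H)$ is log canonical, so it cannot tell whether $H$ has rational singularities. Cluckers and Musta\c{t}\u{a} found that this information is carried by the threshold $\lct(f,J_f^2)$ of the larger ideal $(f)+J_f^2$, where $J_f$ is the Jacobian ideal of $f$ (the unit ideal has threshold $\infty$). The purpose of this note is to give a short proof of their result \cite[Theorem~1.1]{CM}:

\begin{thm}\label{thmA}
Let $X$, $f$, and $H$ be as above.
\begin{enumerate}
\item[i)] If the singularities of $H$ are not rational, then $\lct(f,J_f^2)=\lct(f)\leq 1$.
\item[ii)] If the singularities of $H$ are rational, then $\lct(f,J_f^2)>1$.
\end{enumerate}
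\end{thm}

Two proofs are given in \cite{CM}, and a third one, via exponential sums, is indicated there. One proof goes through the minimal exponent. It uses a reduction to isolated singularities, Varchenko's theorem on families with constant Milnor number \cite{Varchenko}, and results of Musta\c{t}\u{a}--Popa \cite{MP} and Saito \cite{Saito}. The other is a descent on log discrepancies, based on the correspondence between divisorial valuations and cylinders in arc spaces \cite{ELM}. Later, Cluckers, Koll\'ar, and Musta\c{t}\u{a} \cite{CKM} removed Varchenko's theorem from the first proof by showing that $f$ is formally equivalent to $f+ch$, for $h$ in the square of the ideal of partial derivatives and $c\in\C$ general. They construct the equivalence by successive approximation in multiplicity $\geq 3$, and by a separate argument with the Morse lemma in multiplicity $2$.

Our proof needs no minimal exponents, no arcs, and no equivalence theorem. In local coordinates, we consider
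$$F(x,t)=f\big(x+t\,\nabla f(x)\big),$$
where $t$ is an $n\times n$ matrix of new variables and $n=\dim X$. Being the pull-back of $f$ by a submersion, $F$ has the same singularities as $f$. On the other hand, $F$ lies in the ideal generated by $(f)+J_f^2$, and its coefficients of degree $\leq 1$ in $t$ already generate this ideal. This forces every log resolution of $(f)+J_f^2$ to resolve $F$. Both parts of Theorem~\ref{thmA} are then read off from this one resolution, by the textbook criteria.

The substitution $x\mapsto x+t\nabla f(x)$ is classical. It comes from Tougeron's work on finite determinacy \cite{Tougeron} (see also \cite[Theorem~4.1]{Kerner}), and it is the step that is iterated in \cite[Section~2]{CKM}, the work closest to ours. The passage from a resolution of an ideal to a resolution of a function is modeled on the Bertini argument for a general element of the ideal \cite[Proposition~9.2.26]{Lazarsfeld}, which both \cite{CM} and \cite{CKM} use. What we add is that the two can be combined without ever solving for a substitution that turns $f$ into a prescribed function: on the resolution, only the first order in $t$ matters.

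The computation also gives the two refinements of Theorem~\ref{thmA} found in \cite{CM}. The first concerns the minimal exponent $\widetilde{\alpha}_f$, that is, the smallest $\alpha$ such that $-\alpha$ is a root of $b_f(s)/(s+1)$, where $b_f$ is the Bernstein-Sato polynomial ($\widetilde{\alpha}_f=\infty$ if there is no root). Using a result of Musta\c{t}\u{a} \cite{Mustata}, we obtain \cite[Theorem~1.2]{CM} in a more precise form:

\begin{thm}\label{thmB}
The polynomial $b_f(s)/(s+1)$ divides the Bernstein-Sato polynomial of the ideal $(f)+J_f^2$. In particular, $\widetilde{\alpha}_f\geq\lct(f,J_f^2)$.
\end{thm}

The second is \cite[Corollary~1.4]{CM}, on multiplier and adjoint ideals, which was proved there with arcs:

\begin{thm}\label{thmC}
We have $\cJ(f^{\lambda})=\cJ\big((f,J_f^2)^{\lambda}\big)$ for $0\leq\lambda<1$. When $H$ is reduced, we also have $\adj(f)=\cJ(f,J_f^2)$.
\end{thm}

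Section~\ref{main} contains the whole proof of Theorem~\ref{thmA}. In Section~\ref{refinements} we derive Theorems~\ref{thmB} and~\ref{thmC}, and in Section~\ref{example} we illustrate the role of the variables $t$ by an example.

\section{An approach to $\lct(f,J_f^2)$ via Taylor's formula}\label{main}

We put $\fa=(f)+J_f^2$ and fix a point $P\in H$. Let $x_1,\ldots,x_n$ be algebraic local coordinates centered at $P$, and let $f_j=\partial f/\partial x_j$. Near $P$, the ideal $\fa$ is generated by $f$ and the products $f_jf_{\ell}$, whether or not one includes $f$ among the generators of $J_f$.

We start by recalling how singularities are read off from a resolution. A \emph{log resolution} of a nonzero ideal (or function) on a smooth variety or complex manifold $V$ is a proper modification $\rho\colon W\to V$, with $W$ smooth, such that the ideal pulls back to $\cO_W(-D)$ for a divisor $D$, and $D+K_{W/V}$ has simple normal crossing support. For a prime divisor $E$ on $W$, we write $a_E$ and $k_E$ for its coefficients in $D$ and $K_{W/V}$. Thus $E$ is exceptional if and only if $k_E>0$. For a log resolution of $f$, with $E$ running over the prime divisors that meet the fiber over $P$, we have:
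\begin{enumerate}
\item[(A)] $\lct_P(f)=\min_E (k_E+1)/a_E$, and this number is $\leq 1$.
\item[(B)] If $H$ is reduced and its strict transform is smooth, then $H$ has rational singularities at $P$ if and only if $k_E\geq a_E$ for all exceptional $E$.
\end{enumerate}
See \cite[Example~9.3.16 and Proposition~9.3.48]{Lazarsfeld}. The formula in (A), applied to a log resolution of an ideal, gives the threshold of that ideal at $P$. A quotient with $a_E=0$, or an empty minimum, is understood to be $\infty$.

Neither the minimum in (A) nor the numerical condition in (B) depends on the resolution, algebraic or analytic, by the usual computation of discrepancies \cite[Section~2.3]{KM}. As a consequence, \emph{we may apply {\rm (A)} and {\rm (B)} using any log resolution of $f\circ\Phi$, where $\Phi$ is a holomorphic submersion, and the fiber over any point of $\Phi^{-1}(P)$}. Indeed, $\Phi$ is locally a projection $U\times\Delta\to U$, with $\Delta$ a polydisc, and the product of $\Delta$ with a log resolution of $f$ is a log resolution of $f\circ\Phi$ with the same numbers $a_E$ and $k_E$.

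We now choose any log resolution $\pi\colon Y\to X$ of $\fa$, and write
$$\fa\cdot\cO_Y=\cO_Y(-D),\qquad D=\sum_i a_iE_i,\qquad K_{Y/X}=\sum_i k_iE_i,$$
where the $E_i$ are the components of $D+K_{Y/X}$. After shrinking $X$ around $P$, every $E_i$ meets $\pi^{-1}(P)$. Let $T$ be the space of $n\times n$ matrices $t=(t_{j\ell})$. On a small analytic neighborhood $V$ of $(P,0)$ in $X\times T$, we define
$$\Phi\colon V\to X,\quad \Phi(x,t)=x+t\,\nabla f(x),\qquad\text{and}\qquad F=f\circ\Phi.$$
Since $\Phi(x,0)=x$, the map $\Phi$ is a submersion if $V$ is small enough.

\begin{prop}\label{key}
After shrinking $V$, the map $\rho=\pi\times{\rm id}_T$ is a log resolution of $F$ over $V$. More precisely, on $\rho^{-1}(V)$ we have
$$\divi(F\circ\rho)=G+\sum_i a_i(E_i\times T),$$
where $G$ is a smooth (possibly empty) divisor and $G+\sum_i(E_i\times T)$ is a reduced simple normal crossing divisor.
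\end{prop}

\begin{proof}
By Taylor's formula, there are holomorphic functions $r_{j\ell}$ such that
$$f(x+y)=f(x)+\sum_j f_j(x)y_j+\sum_{j,\ell}r_{j\ell}(x,y)y_jy_{\ell}.$$
We substitute $y_j=\sum_{\ell}t_{j\ell}f_{\ell}(x)$. If $\ft$ is the ideal generated by the $t_{j\ell}$, then the last sum lies in $\ft^2\cdot(f_1,\ldots,f_n)^2$, hence
\begin{equation}\label{taylor}
F=f+\sum_{j,\ell}(t_{j\ell}+q_{j\ell})f_jf_{\ell},\quad\text{with}\quad q_{j\ell}\in\ft^2.
\end{equation}
Let $Q\in\pi^{-1}(P)$ and let $u$ be an equation of $D$ at $Q$. We can write $f\circ\pi=uh_0$ and $(f_jf_{\ell})\circ\pi=uh_{j\ell}$. The functions $h_0$ and $h_{j\ell}$ do not all vanish at $Q$, because $f$ and the $f_jf_{\ell}$ generate $\fa$. By (\ref{taylor}), near $(Q,0)$ we have
$$F\circ\rho=uh,\quad\text{where}\quad h\equiv h_0+\sum_{j,\ell}t_{j\ell}h_{j\ell}\pmod{\ft^2},$$
and $h$ is an equation of $G:=\divi(F\circ\rho)-D\times T$.

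If $h_0(Q)\neq 0$, then $G$ misses $(Q,0)$. Otherwise, $\frac{\partial h}{\partial t_{j\ell}}(Q,0)=h_{j\ell}(Q)\neq 0$ for some $j$ and $\ell$. In this case $h$, the entries of $t$ other than $t_{j\ell}$, and coordinates on $Y$ adapted to $\sum_iE_i$ together form a coordinate system at $(Q,0)$. The assertion therefore holds in a neighborhood of the fiber $\rho^{-1}(P,0)$. Since $\rho$ is proper, this neighborhood contains $\rho^{-1}(V)$ for $V$ small. Finally, the relative canonical divisor of $\rho$ is $\sum_ik_i(E_i\times T)$, so $\rho$ is a log resolution of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $c=\lct_P(\fa)=\min_i(k_i+1)/a_i$. On the resolution in the proposition, the pair $(a_E,k_E)$ equals $(a_i,k_i)$ along $E_i\times T$ and $(1,0)$ along $G$. By (A), the number $\lct_P(f)$ is either $\min\{c,1\}$ or $c$, according as $G$ meets the fiber over $(P,0)$ or not. Since $\lct_P(f)\leq 1$, in both cases
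\begin{equation}\label{eq1}
\lct_P(f)=\min\{c,1\}.
\end{equation}
We next check that
\begin{equation}\label{eq2}
H\text{ has rational singularities at }P\quad\Longleftrightarrow\quad c>1.
\end{equation}
If some $E_i$ is not exceptional, then both sides fail. Indeed, $k_i=0$ and $a_i\geq 1$, so $c\leq 1$; moreover, $f$ and all $f_j$ vanish on the divisor $\pi(E_i)\ni P$, so $H$ is not reduced at $P$. If all $E_i$ are exceptional, then $\divi(F)$ is reduced, with smooth strict transform $G$. By (B), $H$ has rational singularities at $P$ if and only if $k_i\geq a_i$ for all $i$. As these are integers, this means that $k_i+1>a_i$ for all $i$, that is, $c>1$.

The thresholds $\lct(f)$ and $\lct(\fa)$ are the minima of the local ones over $P\in H$. Hence (\ref{eq2}) shows that $H$ has rational singularities if and only if $\lct(\fa)>1$, and (\ref{eq1}) shows that $\lct(f)=\min\{\lct(\fa),1\}$. These two statements give i) and ii).
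\end{proof}

\begin{rmk}
One can avoid the analytic topology altogether. Shrink $X$ so that $x\colon X\to\A^n$ is \'etale, and take
$$V=\big\{(p,t,p')\in X\times T\times X\mid x(p')=x(p)+t\,\nabla f(p)\big\},\qquad \Phi(p,t,p')=p'.$$
Then $V$ is \'etale over $X\times T$ and $\Phi$ is smooth at $(P,0,P)$. Formula (\ref{taylor}) holds in the completed local ring at this point, hence in the local ring by faithful flatness. The rest of the argument is unchanged, with $\rho$ the base change of $\pi$ along $(p,t,p')\mapsto p$.
\end{rmk}

\section{Bernstein-Sato polynomials and multiplier ideals}\label{refinements}

We keep the notation of the previous section. The Bernstein-Sato polynomial $b_{\mathfrak b}(s)$ of a nonzero ideal ${\mathfrak b}$ was introduced in \cite{BMS}. It is the least common multiple of its local versions, it equals $1$ for the unit ideal, and otherwise its largest root is $-\lct({\mathfrak b})$ by \cite[Theorem~2]{BMS}. We also use \cite[Theorem~1.1]{Mustata}: if ${\mathfrak b}$ is generated by $g_1,\ldots,g_r$ on a smooth variety $U$, then the function $g=\sum_iy_ig_i$ on $U\times\A^r$ satisfies
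\begin{equation}\label{bfun}
b_g(s)=(s+1)\,b_{\mathfrak b}(s).
\end{equation}
(Generators equal to $0$ are harmless, since they only add unused variables.) Finally, the local Bernstein-Sato polynomial of a function depends only on its analytic germ, and does not change if we add unused variables or multiply the function by a unit.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $U$ be an affine neighborhood of $P\in H$ on which $x_1,\ldots,x_n$ are coordinates, and consider
$$g=y_0f+\sum_{j,\ell}y_{j\ell}f_jf_{\ell}\quad\text{on}\quad U\times\A^{1+n^2}.$$
Near the point $P'$ over $P$ given by $y_0=1$ and $y_{j\ell}=0$, we have $g=y_0\big(f+\sum z_{j\ell}f_jf_{\ell}\big)$, where $z_{j\ell}=y_{j\ell}/y_0$. On the other hand, since $q_{j\ell}\in\ft^2$, the functions $x_j$ and $t_{j\ell}+q_{j\ell}$ form a coordinate system on $V$ at $(P,0)$. By (\ref{taylor}), the germ of $F$ is therefore isomorphic to that of $f+\sum z_{j\ell}f_jf_{\ell}$. We conclude that
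$$b_{f,P}(s)=b_{F,(P,0)}(s)=b_{g,P'}(s).$$
By (\ref{bfun}), this divides $(s+1)b_{\fa\vert_U}(s)$, hence also $(s+1)b_{\fa}(s)$. Taking the least common multiple over $P\in H$ gives the first assertion, and comparing largest roots gives the second.
\end{proof}

We turn to multiplier ideals. In terms of a log resolution $\rho\colon W\to V$ of an ideal ${\mathfrak b}$, with ${\mathfrak b}\cdot\cO_W=\cO_W(-B)$, one defines
$$\cJ({\mathfrak b}^{\lambda})=\rho_*\cO_W\big(K_{W/V}-\lfloor\lambda B\rfloor\big).$$
If ${\mathfrak b}=(g)$ defines a reduced hypersurface with smooth strict transform $B'$, then the adjoint ideal is $\adj(g)=\rho_*\cO_W(K_{W/V}-B+B')$. These ideals do not depend on the resolution (see \cite[Chapter~9]{Lazarsfeld}). Their formation commutes with analytification and, as one sees by taking a product resolution, with pull-back by submersions.

\begin{proof}[Proof of Theorem~\ref{thmC}]
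All the ideals involved are trivial away from $H$, so we work at $P\in H$. Let $p\colon V\to X$ be the projection. For $0\leq\lambda<1$, Proposition~\ref{key} gives $\lfloor\lambda\divi(F\circ\rho)\rfloor=\lfloor\lambda D\rfloor\times T$. We thus have the following equalities of ideals on $V$:
$$\Phi^*\cJ(f^{\lambda})=\cJ(F^{\lambda})=\rho_*\cO\big((K_{Y/X}-\lfloor\lambda D\rfloor)\times T\big)=p^*\cJ(\fa^{\lambda}).$$
If $H$ is reduced, then all $E_i$ are exceptional, as we saw in the proof of Theorem~\ref{thmA}. Hence $G$ is the strict transform of $\divi(F)$, and
$$\Phi^*\adj(f)=\adj(F)=\rho_*\cO\big((K_{Y/X}-D)\times T\big)=p^*\cJ(\fa).$$
We now set $t=0$, where both $\Phi$ and $p$ restrict to the identity. This gives the desired equalities in the analytic local ring of $X$ at $P$, and therefore in $\cO_{X,P}$ by faithful flatness.
\end{proof}

\section{An example}\label{example}

A log resolution of $(f)+J_f^2$ need not resolve $f$ itself. The following example shows how the variables $t$ correct this.

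\begin{eg}
Let $f=xy$ on $\A^3$, with coordinates $x,y,z$, so that $\fa=(x,y)^2$. We blow up the line $x=y=0$ and consider the chart in which $y=xw$. We then blow up the smooth curve $x=w-z^2=0$, which lies in the exceptional divisor. The composition $\pi$ is a log resolution of $\fa$. In the chart with coordinates $x,v,z$, where $w=z^2+xv$, we have
$$\fa\cdot\cO_Y=(x^2)\quad\text{and}\quad f\circ\pi=x^2(z^2+xv),$$
so the strict transform of $H$ is singular. On the other hand, $\nabla f=(y,x,0)$, hence $F=(x+t_{11}y+t_{12}x)(y+t_{21}y+t_{22}x)$ and
$$F\circ\rho=x^2\cdot(1+t_{12}+t_{11}w)\cdot\big((1+t_{21})(z^2+xv)+t_{22}\big).$$
Along $t=0$, the middle factor is a unit. The last factor defines $G$, and since its derivative with respect to $t_{22}$ is $1$, the divisor $G$ is smooth and transverse to $x=0$.
\end{eg}

\end{document}
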